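\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\bmo}{{\rm BMO}(\mathbb{R}^n)}
\newcommand{\cmo}{{\rm CMO}(\mathbb{R}^n)}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}

\begin{document}

\title[Compactness of iterated commutators]
{A short proof of the compactness characterization of iterated commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorems of Guo, Wu and Yang which characterize
${\rm CMO}(\mathbb R^n)$ by the compactness of iterated commutators of singular and
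fractional integrals on weighted Lebesgue spaces. The necessity follows from one
pointwise inequality, and the sufficiency from a decomposition along the level sets
of the symbol.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For a linear operator $T$ and a locally integrable function $b$ on $\rn$, the
commutator and its iterates are
\[
T_b^1f:=[b,T]f:=bTf-T(bf),\qquad T_b^m:=[b,T_b^{m-1}]\quad(m\ge2).
\]
Coifman, Rochberg and Weiss \cite{CRW} connected the $L^p$-boundedness of $[b,T]$,
for smooth homogeneous singular integrals $T$, with the space $\bmo$. Uchiyama
\cite{U} then showed that compactness corresponds to the subspace $\cmo$. Guo, Wu
and Yang \cite{GWY} extended his theorem to iterated commutators of singular and
fractional integrals on weighted spaces. The purpose of this note is to give a
simpler proof of their two main results. We need the following definitions.

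\begin{definition}
For $b\in L^1_{\rm loc}(\rn)$ and a cube $Q$, put
\[
\osc(b;Q):=\frac1{|Q|^2}\int_Q\int_Q|b(x)-b(y)|\,dx\,dy,\qquad
\|b\|_*:=\sup_Q\osc(b;Q).
\]
Then $\bmo:=\{b:\|b\|_*<\infty\}$, and $\cmo$ is the closure of $C_c^\infty(\rn)$
with respect to $\|\cdot\|_*$.
\end{definition}

\begin{definition}
Write $\av{f}_{r,Q}:=(|Q|^{-1}\int_Q|f|^r)^{1/r}$. For $1<p\le q<\infty$, a weight
$\om$ belongs to $A_{p,q}$ if
\[
[\om]:=\sup_Q\,\av{\om}_{q,Q}\av{\om^{-1}}_{p',Q}<\infty .
\]
\end{definition}

Let $0\le\al<n$, and let $\Omega$ be real-valued and homogeneous of degree zero.
Denote by $T_{\Omega,\al}$ the singular or fractional integral which is given, off
the support of $f$, by
\[
T_{\Omega,\al}f(x)=\int_{\rn}\frac{\Omega(x-y)}{|x-y|^{n-\al}}f(y)\,dy .
\]
The first result is \cite[Theorem 1.4]{GWY}, where $\Omega$ is also required to be
bounded. The convention that $b$ is real-valued when $m\ge2$ is that of \cite{GWY}.

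\begin{theorem}\label{t-nec}
Let $1<p,q<\infty$, $0\le\al<n$, $1/q=1/p-\al/n$, $m\in\mathbb Z^+$ and
$\om\in A_{p,q}$. Suppose that $\Omega\in L^1(\mathbb S^{n-1})$ has one sign on some
open subset of $\mathbb S^{n-1}$ and is not almost everywhere zero there. Let
$b\in L^1_{\rm loc}(\rn)$, real-valued if $m\ge2$. If
$(T_{\Omega,\al})_b^m:L^p(\om^p)\to L^q(\om^q)$ is compact, then $b\in\cmo$.
\end{theorem}

For the converse, consider a kernel $K$ such that
\begin{equation}\label{e-size}
|K(x,y)|\le C|x-y|^{\al-n}
\end{equation}
and, whenever $|x-y|>2|x-x'|$,
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|
\le\rho\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{\al-n},
\]
where $\rho$ is a modulus of continuity with $\int_0^1\rho(t)\,dt/t<\infty$. For
$\al>0$, a \emph{$\rho$-type operator of order $\al$} is an operator
$Tf(x)=\int K(x,y)f(y)\,dy$ with such a kernel. For $\al=0$, it is an $L^2$-bounded
operator which has this representation off the support of $f$. The second result is
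\cite[Theorem 1.5]{GWY}.

\begin{theorem}\label{t-suf}
Let $p,q,\al,m,\om$ be as in Theorem \ref{t-nec}, and let $T$ be a $\rho$-type
operator of order $\al$. If $b\in\cmo$, then $T_b^m:L^p(\om^p)\to L^q(\om^q)$ is
compact.
\end{theorem}

The paper is arranged as follows. Section \ref{s2} states the facts that we use
without proof. None of them concerns commutators or $\cmo$. In Section \ref{s3} we
prove Uchiyama's description of $\cmo$ by vanishing oscillation. The approximation
is explicit: we truncate $b$ at a height that decreases logarithmically in $|x|$,
and then mollify. This replaces the step function constructions of \cite{U,GWY}.
Truncations and logarithmic cut-offs are familiar tools in this subject; compare
Bourdaud \cite{B}.

Section \ref{s4} contains the proof of Theorem \ref{t-nec}. The proof in \cite{GWY}
needs a characterization of $\cmo$ by local mean oscillations, the
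John--Str\"omberg theorem, a preliminary proof that $b\in\bmo$, decay estimates on
annuli, and three contradiction arguments. We need none of these. For each cube $Q$
we bound $|b-\mu|^m$ pointwise on $Q$, with $\mu$ a constant, by the commutator of
one test function. The normalized test functions tend weakly to zero, and the
theorem follows. The pointwise bound is a form of the median method of Lerner,
Ombrosi and Rivera-R\'{\i}os \cite{LOR} and Hyt\"onen \cite{H}. The closest earlier
argument is that of Li, Liang, Shen and Wick \cite[Theorem B]{LLSW}, who use weakly
null test functions for first order commutators with H\"older kernels and matrix
weights. Another route for $m=1$, through approximate weak factorization, is taken
in \cite{HOS,LS}.

In Section \ref{s5} we prove Theorem \ref{t-suf}. The reduction to
$b\in C_c^\infty(\rn)$ uses the conjugation method of \cite{CRW}, as in \cite{GWY}.
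After this reduction, \cite{GWY} uses smooth truncations of the kernel, maximal
truncated operators and a weighted Fr\'echet--Kolmogorov theorem. The weighted
criterion can be avoided by the extrapolation theorems of Hyt\"onen and Lappas
\cite{HL}, which take unweighted compactness as an input, or by finite rank
approximation of truncated kernels, as in \cite{LLWW}. We instead carry over to
weighted spaces the proof of Kasparov's lemma on pseudolocal operators
\cite[Section 5.4]{HR}. This step uses only \eqref{e-size} and the boundedness of
$T$, and requires no estimate near the diagonal.

We end with some conventions. Function spaces are complex, and $L_c^\infty$ denotes
the bounded functions with compact support. Cubes are closed, with sides parallel
to the axes. A cube $Q$ has center $c_Q$ and side length $l_Q$, its concentric
dilate is $\kappa Q$, and $u_Q$ is the mean of $u$ over $Q$. We write $Q\to\infty$
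when
\[
\tau(Q):=|c_Q|+l_Q+1/l_Q\to\infty .
\]
This covers small, large and distant cubes at once. The notation $A\lesssim B$
means $A\le CB$, where $C$ depends only on the fixed data.

\section{Preliminaries}\label{s2}

The facts in this section for which no other source is given can be found in
\cite[Chapters 6 and 7]{D}.

\subsection{The space $\bmo$}
For every constant $c$ we have
\[
\av{u-u_Q}_{1,Q}\le\osc(u;Q)\le2\av{u-c}_{1,Q},
\]
so $\|\cdot\|_*$ is equivalent to the usual seminorm. The function $\log|x|$
belongs to $\bmo$. By the John--Nirenberg inequality, there is $c_n>0$ such that
\begin{equation}\label{e-JN}
\av{e^{|u-u_Q|}}_{1,Q}\le2\qquad\text{whenever }\|u\|_*\le c_n .
\end{equation}
In particular, $\bmo\subset L^r_{\rm loc}(\rn)$ for all $r<\infty$.

\subsection{$A_{p,q}$ weights}
From now on $p,q,\al,m,\om$ are as in Theorem \ref{t-nec}. Put
\[
X:=L^p(\om^p),\quad Y:=L^q(\om^q),\quad
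X':=L^{p'}(\om^{-p'}),\quad Y':=L^{q'}(\om^{-q'}).
\]
Thus $X'$ and $Y'$ are the duals of $X$ and $Y$ under the pairing $\int fg$. The
definition of $[\om]$ and the inequalities $p\le q$, $q'\le p'$ give
\begin{equation}\label{e-Apq}
\|\chi_Q\|_Y\|\chi_Q\|_{X'}\le[\om]\,|Q|^{1-\al/n},\qquad
\|\chi_Q\|_X\|\chi_Q\|_{Y'}\le[\om]\,|Q|^{1+\al/n}.
\end{equation}
For the same reason, $\om^p$, $\om^q$ and $\om^{-p'}$ lie in the Muckenhoupt
classes $A_p$, $A_q$ and $A_{p'}$, respectively. They therefore satisfy the reverse
H\"older inequality: for some $s>1$,
\begin{equation}\label{e-RH}
\av{v}_{sr,Q}\lesssim\av{v}_{r,Q},\qquad
(v,r)\in\{(\om,p),\,(\om,q),\,(\om^{-1},p')\}.
\end{equation}
By H\"older's inequality, this yields $\delta>0$ such that, for measurable
$E\subset Q$,
\begin{equation}\label{e-Ainf}
\|\chi_E\|_Z\lesssim(|E|/|Q|)^\delta\|\chi_Q\|_Z,\qquad Z\in\{X,Y,X'\}.
\end{equation}

Finally, a $\rho$-type operator $T$ of order $\al$ satisfies
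\begin{equation}\label{e-W}
\sup_{[v]\le A}\|T\|_{L^p(v^p)\to L^q(v^q)}<\infty\qquad\text{for every }A<\infty .
\end{equation}
For $\al=0$, see \cite{La,Le}. For $\al>0$, this follows from \eqref{e-size} and the
weighted bound for the Riesz potential \cite{MW,LMPT}.

\section{Characterization of $\cmo$ by truncation}\label{s3}

The following is a form of Uchiyama's lemma \cite{U}. We do not assume in advance
that $b\in\bmo$.

\begin{theorem}\label{t-cmo}
A function $b\in L^1_{\rm loc}(\rn)$ belongs to $\cmo$ if and only if
$\osc(b;Q)\to0$ as $Q\to\infty$.
\end{theorem}

\begin{proof}
The condition holds in $C_c^\infty(\rn)$ and is preserved by limits in
$\|\cdot\|_*$, so it is necessary.

For the converse we may assume that $b$ is real-valued. Given $\ep>0$, choose $N$
such that $\osc(b;Q-z)\le\ep$ whenever $\tau(Q)>N$ and $|z|\le1$. Let
$\varphi_k\ge0$ be a smooth function of integral one supported in $B(0,1/k)$, and
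set
\[
\psi_k(x):=(k-\ep\log|x|)_+,\qquad
g_k:=\max\{-\psi_k,\min\{b,\psi_k\}\},\qquad u_k:=g_k*\varphi_k .
\]
Each $g_k$ has compact support, $|g_k|\le|b|$, and $g_k\to b$ almost everywhere.
Hence $u_k\in C_c^\infty(\rn)$, and both $g_k$ and $u_k$ tend to $b$ in
$L^1_{\rm loc}(\rn)$. Moreover,
\[
|g_k(x)-g_k(y)|\le|b(x)-b(y)|+\ep\big|\log|x|-\log|y|\big| .
\]
If $\tau(Q)>N$, it follows that, for every $k$,
\[
\osc(b-u_k;Q)\le\osc(b;Q)+\sup_{|z|\le1}\osc(g_k;Q-z)
\le\big(2+\|\log|\cdot|\,\|_*\big)\ep .
\]
If $\tau(Q)\le N$, then
\[
\osc(b-u_k;Q)\le2N^n\int_{[-N,N]^n}|b-u_k|,
\]
which is at most $\ep$ for large $k$. Thus $\|b-u_k\|_*\lesssim\ep$ for large $k$.
\end{proof}

\begin{remark}
Although we shall not need it, the same truncation gives \cite[Theorem 3.3]{GWY}.
Let $a_\lambda(b;Q)$ be the infimum of those $t>0$ for which
$|\{x\in Q:|b(x)-c|>t\}|<\lambda|Q|$ for some constant $c$. The assertion is that,
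for $0<\lambda<1/2$, one may replace $\osc$ by $a_\lambda$ in Theorem \ref{t-cmo}.

One direction is Chebyshev's inequality $a_\lambda\le\osc/\lambda$. For the other,
let $b$ be real-valued with $a_\lambda(b;Q)\to0$ as $Q\to\infty$, and fix
$\nu\in(\lambda,1/2)$. The John--Str\"omberg theorem \cite{S} states that
$\osc(u;Q)\lesssim\sup_{Q'\subset Q}a_\nu(u;Q')$. Hence $\osc(b;Q)\to0$ as
$l_Q\to0$. Next, $b-g_k=\operatorname{sgn}(b)(|b|-\psi_k)_+$ is a $1$-Lipschitz
function of each of $b$ and $\psi_k$, and $\|\psi_k\|_*\lesssim\ep$. Therefore
\[
a_\nu(b-g_k;Q)\le a_\lambda(b;Q)+C\ep/(\nu-\lambda).
\]
Use this for large $\tau(Q)$, and local $L^1$ convergence for the other cubes. The
John--Str\"omberg theorem then gives $\|b-g_k\|_*\lesssim\ep$ for large $k$. Since
$g_k$ is integrable with compact support and $\ep$ is arbitrary, $\osc(b;Q)\to0$
also as $|c_Q|+l_Q\to\infty$.
\end{remark}

\section{Necessity of the $\cmo$ condition}\label{s4}

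Let $\Omega$ and $b$ be as in Theorem \ref{t-nec}. Since $\Omega$ is real,
$[\bar b,T_{\Omega,\al}]f=\overline{[b,T_{\Omega,\al}]\bar f}$. So when $m=1$ the
real and imaginary parts of $b$ also give compact commutators, and we may assume in
all cases that $b$ is real-valued.

Put $S:=(T_{\Omega,\al})_b^m$ and $k(z):=\Omega(z)|z|^{\al-n}$. If $F$ is a bounded
measurable set on which $b$ is bounded, expanding the commutator gives
\begin{equation}\label{e-off}
S\chi_F(x)=\int_F(b(x)-b(y))^mk(x-y)\,dy\qquad\text{for a.e. }x\notin\overline F .
\end{equation}
Apart from linearity and compactness, this is all that we use about $S$.

\subsection{Lower estimates}

\begin{proposition}\label{p-low}
There is $\kappa>1$ with the following property. For every cube $Q$ there exist
$\mu\in\mathbb R$ and a function $f_Q$ with $|f_Q|\le2\chi_{\kappa Q}$ such that
\[
|b(x)-\mu|^m\lesssim|Q|^{-\al/n}|Sf_Q(x)|\qquad\text{for a.e. }x\in Q,
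\]
with a constant independent of $Q$.
\end{proposition}

\begin{proof}
Changing the sign of $\Omega$ if necessary, we find an open cone
$\Gamma\subset\rn\setminus\{0\}$ on which $k\ge0$, and $c>0$ such that
$G:=\{z\in\Gamma:k(z)>c\}$ has positive measure. Let $z_0\in G$ be a Lebesgue
density point of $G$. Fix $r>0$ so small that $D:=z_0+[-r,r]^n$ satisfies
\[
D\subset\Gamma,\qquad|D\setminus G|\le r^n/6 .
\]

Given $Q$, put $t:=l_Q/r$ and $P:=Q-tz_0$. Then $P\subset\kappa Q$ with
$\kappa:=1+2|z_0|/r$. Also $x-y\in tD$ for all $x\in Q$ and $y\in P$, so in
particular $P\cap Q=\emptyset$. For fixed $x\in Q$, the function $y\mapsto k(x-y)$
is nonnegative on $P$. By homogeneity, it exceeds $ct^{\al-n}$ on $P$ outside a set
of measure at most $t^nr^n/6=|Q|/6$. Hence
\begin{equation}\label{e-mass}
\int_Fk(x-y)\,dy\gtrsim|Q|^{\al/n}\qquad
\text{if }x\in Q,\ F\subset P,\ |F|\ge|Q|/3 .
\end{equation}

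Let $\mu$ be a median of $b$ on $P$, so that $P\cap\{b\le\mu\}$ and
$P\cap\{b\ge\mu\}$ both have measure at least $|Q|/2$. Choose respective subsets
$F_1$ and $F_2$, of measure at least $|Q|/3$, on which $b$ is bounded. Set
\[
f_Q:=\chi_{F_1}+i\chi_{F_2}.
\]
By \eqref{e-off}, the real and imaginary parts of $Sf_Q$ on $Q$ are $S\chi_{F_1}$
and $S\chi_{F_2}$. For $x\in Q$, take $F=F_1$ if $b(x)\ge\mu$, and $F=F_2$
otherwise. As $y$ ranges over $F$, the difference $b(x)-b(y)$ keeps one sign and has
modulus at least $|b(x)-\mu|$. Thus, for a.e. $x\in Q$,
\[
|Sf_Q(x)|\ge|S\chi_F(x)|\ge|b(x)-\mu|^m\int_Fk(x-y)\,dy,
\]
and \eqref{e-mass} finishes the proof.
\end{proof}

\subsection{Weak convergence}

\begin{lemma}\label{l-weak}
If $g\in X'$, then $\|\chi_Q\|_X^{-1}\int_Q|g|\to0$ as $Q\to\infty$.
\end{lemma}

\begin{proof}
The expression is at most $\|g\|_{X'}$, and $L_c^\infty$ is dense in $X'$. So it is
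enough to take $g=\chi_B$ with $B$ a fixed cube. Put $E:=Q\cap B$. H\"older's
inequality and \eqref{e-Ainf}, applied in $Q$ and in $B$, give
\[
\frac{|E|}{\|\chi_Q\|_X}\le\frac{\|\chi_E\|_X}{\|\chi_Q\|_X}\,\|\chi_E\|_{X'}
\le C_B\Big(\frac{|E|^2}{|Q|}\Big)^\delta .
\]
The quotient $|E|^2/|Q|$ is at most $\min\{|Q|,|B|^2/|Q|\}$, and it vanishes unless
$Q$ meets $B$. It therefore tends to zero as $Q\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t-nec}}

Put $e_Q:=f_Q/\|\chi_{\kappa Q}\|_X$. By Proposition \ref{p-low}, H\"older's
inequality and \eqref{e-Apq},
\[
\osc(b;Q)^m\lesssim\frac1{|Q|}\int_Q|b-\mu|^m
\lesssim\frac{\|Sf_Q\|_Y\|\chi_{\kappa Q}\|_{Y'}}{|Q|^{1+\al/n}}
\lesssim\|Se_Q\|_Y .
\]
Let $Q_j\to\infty$. Then $\kappa Q_j\to\infty$, so $e_{Q_j}\to0$ weakly in $X$ by
Lemma \ref{l-weak}. A compact operator maps weakly null sequences to norm null
sequences. Hence $\osc(b;Q_j)\to0$, and $b\in\cmo$ by Theorem \ref{t-cmo}.\qed

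\section{Compactness of iterated commutators}\label{s5}

In this section $T$ is a $\rho$-type operator of order $\al$, and $\|\cdot\|$ is
the operator norm from $X$ to $Y$.

\subsection{Boundedness of multilinear commutators}

For $\mathbf b=(b_1,\dots,b_m)$ with $b_j\in\bmo$, define
$T_{\mathbf b}:=[b_m,\cdots[b_2,[b_1,T]]\cdots]$, initially on $L_c^\infty$. The
next estimate is \cite[Theorem 5.3]{GWY}. We include a condensed proof by the same
method.

\begin{proposition}\label{p-bdd}
We have $\|T_{\mathbf b}\|\lesssim\prod_{j=1}^m\|b_j\|_*$.
\end{proposition}

\begin{proof}
Let $u$ be bounded with $\|u\|_*\le\eta:=c_n/(s'\max\{q,p'\})$, and put
$v:=\om e^{\operatorname{Re}u}$. For a cube $Q$, let $U:=e^{|u-u_Q|}$. By
H\"older's inequality, \eqref{e-RH} and \eqref{e-JN},
\[
\av{v}_{q,Q}\av{v^{-1}}_{p',Q}
\le\av{\om}_{sq,Q}\av{\om^{-1}}_{sp',Q}\av{U}_{s'q,Q}\av{U}_{s'p',Q}\lesssim1 .
\]
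So \eqref{e-W} gives $\|e^uTe^{-u}\|=\|T\|_{L^p(v^p)\to L^q(v^q)}\lesssim1$.

By homogeneity we may assume that $\|b_j\|_*\le1$ for all $j$. Suppose first that
the $b_j$ are bounded. The operator-valued function
\[
\Phi(z):=e^{\sum z_jb_j}\,T\,e^{-\sum z_jb_j},\qquad z\in\mathbb C^m,
\]
is entire, and $\partial_j\Phi=[b_j,\Phi]$. We have just seen that
$\|\Phi(z)\|\lesssim1$ when $\max_j|z_j|\le\eta/m$. Cauchy's estimate gives
$\|T_{\mathbf b}\|=\|\partial_1\cdots\partial_m\Phi(0)\|\lesssim1$.

In general, compose each $b_j$ with the nearest point projection onto the disc
$\{|\zeta|\le N\}$. This gives bounded symbols $b_j^N$ with $\|b_j^N\|_*\le1$. For
$f\in L_c^\infty$ and $J\subset\{1,\dots,m\}$, dominated convergence shows that
$f\prod_{j\in J}b_j^N\to f\prod_{j\in J}b_j$ in $L^p(\rn)$. Since
$T:L^p(\rn)\to L^q(\rn)$ is bounded, $T_{\mathbf b^N}f\to T_{\mathbf b}f$ almost
everywhere along a subsequence. Fatou's lemma gives
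$\|T_{\mathbf b}f\|_Y\lesssim\|f\|_X$.
\end{proof}

\subsection{Proof of Theorem \ref{t-suf}}

We begin with an instance of the classical compactness of Hille--Tamarkin
operators.

\begin{lemma}\label{l-sep}
Let $E$ and $F$ be measurable sets at positive distance, one of them bounded. Then
$\chi_ET\chi_F:X\to Y$ is compact.
\end{lemma}

\begin{proof}
Let $h(x):=(1+|x|)^{\al-n}$ and $R_j:=[-2^j,2^j]^n$, so that
$h\lesssim\sum_{j\ge0}2^{j(\al-n)}\chi_{R_j}$. By \eqref{e-Apq}, and by
\eqref{e-Ainf} for $R_0\subset R_j$,
\[
2^{j(\al-n)}\|\chi_{R_j}\|_Y\lesssim\|\chi_{R_j}\|_{X'}^{-1}\lesssim2^{-jn\delta}.
\]
The same holds with $Y$ and $X'$ interchanged. Hence $h\in Y\cap X'$.

On $E\times F$ we have $|x-y|\gtrsim(1+|x|)(1+|y|)$, with a constant depending on
$E$ and $F$. So $|K(x,y)|\lesssim h(x)h(y)$ there, and by density
\[
\chi_E(x)\,T(\chi_Ff)(x)=\chi_E(x)\int_FK(x,y)f(y)\,dy\qquad\text{for all }f\in X.
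\]
If $f_j\to0$ weakly in $X$, the corresponding right-hand sides tend to zero
pointwise and are dominated by a multiple of $h$. They therefore tend to zero in
$Y$. As $X$ is reflexive, the operator is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-suf}]
By Proposition \ref{p-bdd} and multilinearity, the map $b\mapsto T_b^m$ is
continuous from $\bmo$ to the operator norm. So we may assume that
$b\in C_c^\infty(\rn)$. The commutator of a bounded function with a compact operator
is compact, so we may also assume that $m=1$, and then that $b$ is real-valued.

Fix $\ep>0$. Let $P_j$ be the indicator function of
$E_j:=\{j\ep\le b<(j+1)\ep\}$, $j\in\mathbb Z$. Only finitely many $E_j$ are
nonempty, and all except $E_0$ are bounded. With $b_\ep:=\ep\sum_jjP_j$ we have
\[
[b,T]=[b-b_\ep,T]+\ep\sum_jP_{j+1}TP_j-\ep\sum_jP_{j-1}TP_j
+\ep\sum_{|i-j|\ge2}(i-j)P_iTP_j .
\]
The first term has norm at most $2\ep\|T\|$, since $|b-b_\ep|\le\ep$. Each of the
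next two has norm at most $\ep\|T\|$. Indeed, the $E_j$ are disjoint and $p\le q$,
so
\[
\Big\|\sum_jP_{j\pm1}TP_jf\Big\|_Y^q=\sum_j\|P_{j\pm1}TP_jf\|_Y^q
\le\|T\|^q\sum_j\|P_jf\|_X^q\le\|T\|^q\|f\|_X^q .
\]
If $|i-j|\ge2$, then $E_i$ and $E_j$ are at positive distance, because $b$ is
uniformly continuous. So the last term is compact by Lemma \ref{l-sep}. Thus
$[b,T]$ lies within $4\ep\|T\|$ of a compact operator for every $\ep>0$, and is
itself compact.
\end{proof}

\begin{remark}
The same proof shows that $T_{\mathbf b}$ is compact when all $b_j\in\cmo$. The
smoothness of $K$ entered only through \eqref{e-W}. Theorem \ref{t-suf} therefore
holds for every linear operator which satisfies \eqref{e-W} and is represented, off
the support, by a kernel satisfying \eqref{e-size}.
\end{remark}

\end{document}
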